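\documentclass[oneside,11pt]{amsart}

\usepackage{amscd,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Row}{\mathrm{Row}(\lambda_2)}
\DeclareMathOperator{\im}{im}
\def\co{\colon\thinspace}

\title{A direct computation of the $KO$-groups of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Choi and Park expressed the Witt groups of a toric manifold, and hence its $KO$-groups, in terms of the mod $2$ cohomology of certain full subcomplexes. We give a short proof of their formula from the Bott sequence and a shelling. The main step is an explicit map from simplicial cochains to complex $K$-theory, under which complex conjugation is expressed by the coboundary. The proof uses no spectral sequence, no Steenrod operation and no small cover.
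\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a toric manifold in the sense of Davis and Januszkiewicz \cite{DJ91}, also called a quasitoric manifold. It is built from a simple convex $n$-polytope $P$ with $m$ facets and an integral $n\times m$ characteristic matrix $\lambda$ (see Section \ref{sec:toric}). This paper concerns the real $K$-theory of $M$.

Call a compact space \emph{even} if it has the homotopy type of a finite CW complex whose cells all have even dimension. Toric manifolds are even. For an even space $X$, the group $K^0(X)$ is free abelian and $K^1(X)=0$. Using Bott periodicity, we write complexification and realification as
\[
c_i\co KO^{2i}(X)\to K^0(X),\qquad r_i\co K^0(X)\to KO^{2i}(X).
\]
Let $\eta$ be the generator of $KO^{-1}(pt)$, and let $x\mapsto\overline{x}$ be complex conjugation on $K^0(X)$. We recall the Bott exact sequence, which here reads
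\begin{equation}\label{eq:Bott}
0\to KO^{2i+1}(X)\xrightarrow{\eta}KO^{2i}(X)\xrightarrow{c_i}K^0(X)
\xrightarrow{r_{i+1}}KO^{2i+2}(X)\xrightarrow{\eta}KO^{2i+1}(X)\to 0,
\end{equation}
and the standard relations
\begin{equation}\label{eq:rel}
r_ic_i=2,\qquad c_ir_i(x)=x+(-1)^i\overline{x},\qquad \eta^3=0
\end{equation}
(see \cite[Section 1]{Zib15}). The \emph{Witt group}
\[
W^i(X)=KO^{2i}(X)/\im r_i
\]
is thus a finite-dimensional vector space over $\Z_2=\Z/2$, and it depends only on $i$ modulo $4$. By \eqref{eq:Bott}, multiplication by $\eta$ gives isomorphisms
\begin{equation}\label{eq:odd}
W^{i+1}(X)\cong KO^{2i+1}(X)\cong\ker c_i .
\end{equation}

Let $K$ be the simplicial complex on $[m]=\{1,\dots,m\}$ dual to the boundary of $P$. Let $\Row\subset\Z_2^m$ be the row space of the mod $2$ reduction $\lambda_2$ of $\lambda$. We identify a vector $\omega\in\Z_2^m$ with its support, and put $K_\omega=\{\tau\in K\mid\tau\subset\omega\}$.

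\begin{thm}[{\cite[Theorem 1.3]{CCP20}}]\label{thm:main}
For every toric manifold $M$ and every $i$ modulo $4$, there is an additive isomorphism
\[
W^{i+1}(M)\cong\bigoplus_{k\in\Z}\ \bigoplus_{\omega\in\Row}\widetilde{H}^{i+4k}(K_\omega;\Z_2),
\]
where the reduced cohomology of $K_\emptyset$ is $\Z_2$, in degree $-1$.
\end{thm}

This determines all the $KO$-groups. Indeed, $\im c_i$ is free and $KO^{2i}(M)\otimes\mathbb{Q}\cong\bigoplus_kH^{2i+4k}(M;\mathbb{Q})$, so \eqref{eq:odd} gives
\[
KO^{2i+1}(M)\cong W^{i+1}(M),\qquad
KO^{2i}(M)\cong W^{i+1}(M)\oplus\bigoplus_{k\in\Z}H^{2i+4k}(M;\Z).
\]

The proof of Cai, Choi and Park has three stages. First, the theorem of Bahri and Bendersky \cite{BB00}, that the Adams spectral sequence for $ko_*(M)$ collapses, reduces the problem to the action of $Sq^2$ on $H^*(M;\Z_2)$. Second, the cohomology rings computed in \cite{DJ91} identify this with the action of $Sq^1$ for the associated small cover. Third, that action is read off from the computation of the integral cohomology of small covers by Cai and Choi \cite{CC21}. The computation in \cite{CC21} has since been extended to PL spheres by Fan \cite{Fan25}, and Liu and Peng \cite{LP25} have given a motivic counterpart. These developments bear on the third stage only.

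\subsection{Main Results}
We give a proof of Theorem \ref{thm:main} which needs none of these three stages. It rests on one identity between Laurent polynomials. Let the bar denote the involution $t_i\mapsto t_i^{-1}$ of the ring $\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$. For $\tau\subset\omega\subset[m]$, let $s_i(\tau)=(-1)^{|\{k\in\tau\,\mid\,k<i\}|}$ and
\begin{equation}\label{def:g}
g(\omega,\tau)=\prod_{i\in\tau}(t_i-t_i^{-1})\prod_{i\in\omega\setminus\tau}t_i^{\,s_i(\tau)}.
\end{equation}

\begin{lem}\label{lem:key}
For all $\tau\subset\omega\subset[m]$ we have
\[
g(\omega,\tau)-(-1)^{|\tau|}\,\overline{g(\omega,\tau)}
=\sum_{k\in\omega\setminus\tau}s_k(\tau)\,g(\omega,\tau\cup\{k\}).
\]
\end{lem}

The right-hand side is the formula for the simplicial coboundary. We think of $t_i$ as a square root of the line bundle attached to the $i$-th facet. When $\omega\in\Row$, the polynomial $g(\omega,\tau)$ then defines an element of $K^0(M)$, and we obtain a map from the cochains of the complexes $K_\omega$ to $K^0(M)$. Attaching one cell at a time, we show that this map is an isomorphism on Tate cohomology. This computes the sums $W^i\oplus W^{i+2}$. Attaching a cell leaves one summand of each sum unchanged, so the same induction also separates the summands.

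Two of the ideas are borrowed. The comparison of Witt groups with Tate cohomology (Lemma \ref{lem:Bousfield}) is due to Bousfield \cite[Lemma 4.7]{Bou05}, and Zibrowius \cite{Zib15} used it to compute the $KO$-groups of flag varieties. The cell decomposition goes back to \cite[Theorem 3.1]{DJ91}; its description by a shelling, and the observation that each cell belongs to exactly one $\omega\in\Row$, follow the treatment of small covers in \cite{CC21}. We prove what we need of both. Our map can be viewed as a $K$-theoretic analogue of the comparisons with the cochains of a small cover in \cite{CC21,Fan25}. Apart from \eqref{eq:Bott}, \eqref{eq:rel} and the basic properties of $K$-theory, we quote only the standard description \eqref{def:M} of $M$ as a quotient.

Section \ref{sec:Tate} contains three general lemmas. Lemma \ref{lem:key} and Theorem \ref{thm:main} are proved in Section \ref{sec:toric}.

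\section{Witt groups and Tate cohomology}\label{sec:Tate}
The \emph{Tate cohomology} of an abelian group $A$ with an involution $x\mapsto\overline{x}$ is
\[
h^i(A)=\{x\mid x-(-1)^i\overline{x}=0\}\big/\{x+(-1)^i\overline{x}\mid x\in A\}.
\]
It is a $\Z_2$-vector space. Since it is the cohomology of a $2$-periodic complex with all terms equal to $A$, a short exact sequence of groups with involution gives a long exact sequence in $h^*$.

\begin{lem}[Bousfield]\label{lem:Bousfield}
If $X$ is even, then $h^i(K^0(X))\cong W^i(X)\oplus W^{i+2}(X)$.
\end{lem}
\begin{proof}
By \eqref{eq:Bott}, $\ker c_i=\eta^2KO^{2i+2}(X)$. This group is killed by $\eta$, so
\begin{equation}\label{eq:kerc}
\ker c_i\subset\im r_i\quad\text{for all } i.
\end{equation}
By \eqref{eq:rel}, $h^i(K^0(X))=\ker(c_{i+1}r_{i+1})/\im(c_ir_i)$. Since $\ker r_{i+1}=\im c_i$, the map $r_{i+1}$ induces a homomorphism from this group to $\ker c_{i+1}\cong W^{i+2}(X)$, with kernel $\im c_i/\im(c_ir_i)$. By \eqref{eq:kerc}, the homomorphism is onto and its kernel is isomorphic to $KO^{2i}(X)/\im r_i=W^i(X)$. A short exact sequence of vector spaces splits.
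\end{proof}

\begin{lem}\label{lem:cell}
Let $X$ be obtained from an even space $Y$, up to homotopy, by attaching a $2p$-cell. Then $W^i(X)\cong W^i(Y)$ for $i\equiv p+1,\,p+2\pmod 4$.
\end{lem}
\begin{proof}
Consider the exact sequence of the pair,
\[
KO^{2(i-p)-1}(pt)\to KO^{2i-1}(X)\to KO^{2i-1}(Y)\to KO^{2(i-p)}(pt).
\]
We have $KO^1(pt)=KO^2(pt)=KO^3(pt)=0$ and $KO^4(pt)=\Z$, so the first group is zero and the last is torsion free. By \eqref{eq:odd}, the middle groups are the finite groups $W^i(X)$ and $W^i(Y)$.
\end{proof}

Let $(C,\delta)$ be a cochain complex of free abelian groups. We give $C=\bigoplus_qC^q$ the additive map
\begin{equation}\label{def:inv}
\overline{x}=(-1)^q(x-\delta x),\qquad x\in C^q.
\end{equation}
It is an involution because $\delta^2=0$, and it commutes with cochain maps.

\begin{lem}\label{lem:cochain}
With this involution, $h^i(C)\cong\bigoplus_{q\equiv i\ (\mathrm{mod}\ 2)}H^q(C\otimes\Z_2)$.
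\end{lem}
\begin{proof}
Write $x=a+b$, where $a$ collects the components of degree congruent to $i$ modulo $2$. Then
\[
x-(-1)^i\overline{x}=(2b+\delta a)-\delta b,\qquad
x+(-1)^i\overline{x}=(2a+\delta b)-\delta a.
\]
Since $C$ is torsion free, the first expression vanishes if and only if $2b=-\delta a$. Hence $x\mapsto a$ identifies the numerator of $h^i(C)$ with $\{a\mid\delta a\in2C\}$. By the second expression, it identifies the denominator with the group of all elements $2a+\delta b$. The quotient is the stated sum.
\end{proof}

\section{The $K$-theory of toric manifolds}\label{sec:toric}
Let $F_1,\dots,F_m$ be the facets of $P$. Then $K$ consists of the sets $\tau\subset[m]$, including $\emptyset$, for which the face $F_\tau=\bigcap_{i\in\tau}F_i$ is non-empty. The condition on $\lambda$ is that the columns indexed by any maximal simplex of $K$ form a basis of $\Z^n$. Regard $\lambda$ as a homomorphism of tori $T^m\to T^n$, and let $H$ be its kernel. For $z\in(D^2)^m$, put $I(z)=\{i\mid |z_i|<1\}$. Then
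\begin{equation}\label{def:M}
M\cong\mathcal{Z}/H,\qquad\text{where}\quad\mathcal{Z}=\{z\in(D^2)^m\mid I(z)\in K\}
\end{equation}
is the moment-angle complex, on which $H$ acts coordinatewise (see \cite[Section 4]{DJ91} and \cite[Chapter 6]{BP02}).

For each maximal simplex $\sigma$, the condition on $\lambda$ says that $H$ projects isomorphically onto the coordinate torus $T^{[m]\setminus\sigma}$. So $H$ is a torus and acts freely on $\mathcal{Z}$. Its character group $\widehat{H}$ is free abelian, and it is the quotient of $\Z^m$ by the lattice spanned by the rows of $\lambda$. Each $\chi\in\widehat{H}$ gives a line bundle $L_\chi=(\mathcal{Z}\times\mathbb{C}_\chi)/H$ over $M$, whose conjugate is $L_{-\chi}$. Let $L_i$ be the bundle given by the $i$-th coordinate character. The function $z_i$ defines a section of $L_i$.

\subsection{Cellular decompositions of toric manifolds}
Order the vertices of $P$ by a generic linear function, and let $\sigma_1,\dots,\sigma_l$ be the corresponding maximal simplices of $K$. Let $\Delta_j$ consist of all subsets of $\sigma_1,\dots,\sigma_j$. Thus $\Delta_l=K$, and $\Delta_0$ contains no simplex, not even $\emptyset$. For each $i\in\sigma_j$, exactly one edge at the $j$-th vertex is not contained in $F_i$. Let $\rho_j$ be the set of those $i$ for which this edge descends from the vertex. A face $F_\tau$ through the $j$-th vertex has it as its lowest vertex if and only if $F_\tau$ contains none of the descending edges. Therefore we have a shelling:
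\begin{equation}\label{eq:shell}
\Delta_j\setminus\Delta_{j-1}=\{\tau\mid\rho_j\subset\tau\subset\sigma_j\}.
\end{equation}
Let $M_j=\{[z]\in M\mid I(z)\in\Delta_j\}$, so that $\emptyset=M_0\subset M_1\subset\dots\subset M_l=M$. For $\tau\subset[m]$, put $e_\tau=\prod_{i\in\tau}(L_i-1)\in K^0(M)$.

\begin{lem}\label{lem:filt}
For $j=1,\dots,l$, the following hold.
\begin{enumerate}
\item Up to homotopy, $M_j$ is obtained from $M_{j-1}$ by attaching a cell of dimension $2|\rho_j|$. Hence $M_j$ is even, and the restriction $K^0(M_j)\to K^0(M_{j-1})$ is onto, with kernel $N_j\cong K^0(M_j,M_{j-1})\cong\Z$.
\item If $\tau\notin\Delta_j$, then $e_\tau$ restricts to zero on $M_j$.
\item The restriction of $e_{\rho_j}$ to $M_j$ generates $N_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\sigma=\sigma_j$, $\rho=\rho_j$, and $D^\tau=\prod_{i\in\tau}D^2$. Each $H$-orbit with $I(z)\subset\sigma$ contains a unique point with $z_i=1$ for all $i\notin\sigma$. So these orbits form a polydisc $D^\sigma$, and $M_j=M_{j-1}\cup D^\sigma$. By \eqref{eq:shell}, a point of $D^\sigma$ lies in $M_{j-1}$ if and only if $\rho\not\subset I(z)$. Thus $D^\sigma$ is attached along $\partial D^\rho\times D^{\sigma\setminus\rho}$, which proves (1).

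The section $z_i$ trivializes $L_i$ over $A_i=\{[z]\in M\mid|z_i|=1\}$, so it lifts $L_i-1$ to a class $u_i\in K^0(M,A_i)$. Hence $e_\tau$ lifts to
\[
u_\tau=\prod_{i\in\tau}u_i\in K^0\Bigl(M,\bigcup_{i\in\tau}A_i\Bigr).
\]
If $\tau\notin\Delta_j$, then $M_j\subset\bigcup_{i\in\tau}A_i$, which proves (2).

Likewise $M_{j-1}\subset\bigcup_{i\in\rho}A_i$, so $u_\rho$ restricts to a class in $K^0(M_j,M_{j-1})\cong K^0(D^\rho,\partial D^\rho)$. Over the polydisc each $L_i$ is trivial, and its section is the $i$-th coordinate function. So this class is the external product of $|\rho|$ generators of $K^0(D^2,S^1)$. It is a generator by Bott periodicity, which proves (3).
\end{proof}

\subsection{From simplicial cochains to $K$-theory}
\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $s_i=s_i(\tau)$. With all indices running over $\omega\setminus\tau$, we have the telescoping sum
\[
\prod_it_i^{s_i}-\prod_it_i^{-s_i}
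=\sum_k\Bigl(\prod_{i<k}t_i^{s_i}\Bigr)\,s_k(t_k-t_k^{-1})\,\Bigl(\prod_{i>k}t_i^{-s_i}\Bigr).
\]
Multiply by $\prod_{i\in\tau}(t_i-t_i^{-1})$, on which the bar acts by the sign $(-1)^{|\tau|}$. The left-hand side becomes $g(\omega,\tau)-(-1)^{|\tau|}\overline{g(\omega,\tau)}$. The $k$-th term on the right becomes $s_k\,g(\omega,\tau\cup\{k\})$, because $s_i(\tau\cup\{k\})$ equals $s_i$ for $i<k$ and $-s_i$ for $i>k$.
\end{proof}

Let $R\subset\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$ be the subring spanned by the monomials $t^a$ whose exponent $a\in\Z^m$ reduces modulo $2$ to an element of $\Row$. For such an exponent, the class of $a$ in the free abelian group $\widehat{H}$ is twice a unique character, which we denote by $a/2$. So we have a ring homomorphism
\[
\theta\co R\to K^0(M),\qquad \theta(t^a)=L_{a/2}.
\]
It commutes with the involutions, and $\theta(t_i^2)=L_i$. If $\omega\in\Row$, then by \eqref{def:g} we have $g(\omega,\tau)=t^a\prod_{i\in\tau}(t_i^2-1)$ for some $a\equiv\omega\pmod 2$. Hence $g(\omega,\tau)\in R$, and
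\begin{equation}\label{eq:unit}
\theta(g(\omega,\tau))=L_{a/2}\cdot e_\tau .
\end{equation}

Let $C_j$ be the free abelian group on the symbols $[\omega,\tau]$, where $\omega\in\Row$, $\tau\in\Delta_j$ and $\tau\subset\omega$. We give $[\omega,\tau]$ degree $|\tau|$ and define
\[
\delta[\omega,\tau]=\sum_{k\in\omega\setminus\tau}s_k(\tau)\,[\omega,\tau\cup\{k\}],
\]
where a symbol is read as zero if its second entry is not in $\Delta_j$. Thus $C_j$ is the direct sum of the augmented cochain complexes of the full subcomplexes $(\Delta_j)_\omega$, shifted by one degree. In particular, $C_0=0$ and
\begin{equation}\label{eq:Cl}
H^q(C_l\otimes\Z_2)=\bigoplus_{\omega\in\Row}\widetilde{H}^{q-1}(K_\omega;\Z_2).
\end{equation}
Define a homomorphism
\[
f_j\co C_j\to K^0(M_j),\qquad f_j[\omega,\tau]=\theta(g(\omega,\tau))|_{M_j}.
\]
By \eqref{eq:unit} and Lemma \ref{lem:filt}(2), the right-hand side vanishes when $\tau\notin\Delta_j$, in agreement with our convention on symbols. Lemma \ref{lem:key} therefore gives
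\[
\overline{f_j(x)}=(-1)^qf_j(x-\delta x),\qquad x\in C_j^q.
\]
In other words, $f_j$ carries the involution \eqref{def:inv} to complex conjugation.

\begin{prop}\label{prop:Tate}
For $j=1,\dots,l$, the following hold.
\begin{enumerate}
\item $H^q(C_j\otimes\Z_2)\cong H^q(C_{j-1}\otimes\Z_2)$ unless $q=|\rho_j|-1$ or $q=|\rho_j|$.
\item $f_j$ induces an isomorphism $h^*(C_j)\cong h^*(K^0(M_j))$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E_j$ be the kernel of the restriction of cochains $C_j\to C_{j-1}$. We have a commutative diagram of groups with involution, with exact rows:
\[
\begin{CD}
0@>>>E_j@>>>C_j@>>>C_{j-1}@>>>0\\
@. @VVV @VV{f_j}V @VV{f_{j-1}}V @.\\
0@>>>N_j@>>>K^0(M_j)@>>>K^0(M_{j-1})@>>>0.
\end{CD}
\]
By \eqref{eq:shell}, $E_j$ is the direct sum, over $\omega\in\Row$, of the subcomplexes $E_{j,\omega}$ spanned by the symbols $[\omega,\tau]$ with $\rho_j\subset\tau\subset\sigma_j\cap\omega$.

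Suppose that $\sigma_j\cap\omega\neq\rho_j$. Then $E_{j,\omega}\otimes\Z_2$ is either zero or a shift of the augmented cochain complex of the non-empty simplex $(\sigma_j\cap\omega)\setminus\rho_j$. So it is acyclic, and $h^*(E_{j,\omega})=0$ by Lemma \ref{lem:cochain}.

The columns of $\lambda_2$ indexed by $\sigma_j$ form an invertible matrix, so exactly one $\omega\in\Row$ satisfies $\sigma_j\cap\omega=\rho_j$. For this $\omega$, the complex $E_{j,\omega}$ is a single copy of $\Z$, generated by $[\omega,\rho_j]$. Thus $H^*(E_j\otimes\Z_2)$ is concentrated in degree $|\rho_j|$, and (1) follows from the long exact sequence of the top row modulo $2$.

Multiplication by a line bundle is an automorphism of the ideal $N_j$. So by \eqref{eq:unit} and Lemma \ref{lem:filt}(3), $f_j$ maps this last summand $E_{j,\omega}$ isomorphically onto $N_j$. Hence $h^*(E_j)\to h^*(N_j)$ is an isomorphism. Now (2) follows from the five lemma by induction on $j$, since both sides vanish for $j=0$.
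\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $i$ modulo $4$ and $0\leq j\leq l$, put
\[
w_j^i=\dim W^i(M_j),\qquad
b_j^i=\sum_{q\equiv i\ (\mathrm{mod}\ 4)}\dim H^q(C_j\otimes\Z_2).
\]
Lemma \ref{lem:Bousfield}, Proposition \ref{prop:Tate}(2) and Lemma \ref{lem:cochain} give
\begin{equation}\label{eq:sum}
w_j^i+w_j^{i+2}=b_j^i+b_j^{i+2}.
\end{equation}
We show by induction on $j$ that $w_j^i=b_j^i$ for all $i$. For $j=0$ both sides are zero. Let $j\geq1$ and $p=|\rho_j|$. For $i\equiv p+1$ and $i\equiv p+2$, Lemma \ref{lem:cell}, the induction hypothesis and Proposition \ref{prop:Tate}(1) give, in this order,
\[
w_j^i=w_{j-1}^i=b_{j-1}^i=b_j^i.
\]
Subtracting these equalities from \eqref{eq:sum} gives the two remaining cases, $i\equiv p+3$ and $i\equiv p$.

Taking $j=l$, we get $w_l^{i+1}=b_l^{i+1}$. By \eqref{eq:Cl}, this says that the two $\Z_2$-vector spaces in Theorem \ref{thm:main} have the same finite dimension, so they are isomorphic.\qed

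\begin{exm}
We illustrate the map $f=f_l$ for $M=\mathbb{C}P^n$. Here $K$ is the boundary of the simplex on $[n+1]$, the space $\Row$ consists of the subsets of even cardinality, and all the $L_i$ are equal to one line bundle $L$. For $\omega=\{1,2\}$ we find
\begin{align*}
f[\omega,\emptyset]&=L, & f[\omega,\{1\}]&=1-L^{-1},\\
f[\omega,\{2\}]&=L-1, & f[\omega,\{1,2\}]&=L-2+L^{-1}.
\end{align*}
The formula $\delta[\omega,\{2\}]=[\omega,\{1,2\}]$ corresponds to the identity $(L-1)+\overline{(L-1)}=L-2+L^{-1}$. If $n\geq2$, then $K_\omega$ is an edge and contributes nothing to the Witt groups. If $n=1$, the edge is missing from $K$, and correspondingly $L-2+L^{-1}=0$. In that case $L-1$ generates $h^1(K^0(\mathbb{C}P^1))$, and $W^1(\mathbb{C}P^1)\cong\widetilde{H}^0(K_\omega;\Z_2)=\Z_2$.
\end{exm}

\end{document}
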